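\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\icx}{\leq_{\mathrm{icx}}}

\title{Maximum waiting time and optimal scheduling in fork-join queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how far scheduling can reduce the response time in an $N$-server fork-join queue. Arrivals are Poisson, and the $N$ service times of a job are known on arrival and have an arbitrary joint distribution with finite mean. The answer is encoded in the steady-state maximum waiting time $\max_{i\leq N}W_i$ under first-come first-served. We prove that the least possible mean number of jobs older than $x$ is $-\log\Prob(\max_{i\leq N}W_i\leq x)$, up to a factor $1+\epsilon$ in the load and factors in this number and in $x$ that depend only on $\epsilon$. A single online policy, which knows neither the arrival rate nor the service time distribution, attains this value for all $x$ at once. In the increasing convex order, its response time is at most a constant times that of any schedule at a slightly higher load, even a schedule that knows the future. The constant does not depend on $N$, on the tails, or on the dependence between the subtasks. We also prove a Burke theorem: every such queue has an anticipating schedule with Poisson departures and mean response time exactly $-\partial_\lambda\log\Prob(\max_{i\leq N}W_i=0)$, where $\lambda$ is the arrival rate. Finally, we find the optimal growth rate in $N$ for heavy-tailed services.
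\end{abstract}

\section{Introduction}\label{sec: intro}

In a fork-join queue, a job leaves only when all of its $N$ subtasks are done, so that one congested server is enough to delay it. Schol, Vlasiou, and Zwart \cite{SVZ} quantify this effect for service times $A_{i,j}B_j$, with a Weibull-like factor $A_{i,j}$ for each subtask and a regularly varying factor $B_j$, with index $\beta$, for each job. The longest subtask of a job is then of an order $b_N$ that grows with $N$. They show that under first-come first-served (FCFS) the maximum waiting time is much larger, roughly $b_N^{\beta/(\beta-1)}$. This raises the question of how much of the delay in a large parallel system is unavoidable, and how much is due to the order of service. For $N=1$, serving the shortest remaining processing time (SRPT) minimizes the mean delay \cite{Schrage}. For $N>1$, the size of a job is a vector, and which job should wait depends on the state of all servers. We answer this question, up to constants and a small change in the load, for every $N$ and every joint distribution of the service times.

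Our first result is a formula. With Poisson arrivals, the optimal mean number of jobs in the system is comparable to
\[
\log\frac{1}{\Prob(\text{all servers are idle})}.
\]
This probability is the same for all work-conserving policies. More generally, the distribution function of the FCFS maximum waiting time at $x$ determines the optimal mean number of jobs older than $x$. Our second result is a policy that attains these values. It passes each job through a family of sliding-window filters, quotes a due date that depends on the largest filter that rejects the job, and lets each server work on the earliest due date. If its servers are slightly faster than those of a competing schedule, then it is within a constant factor of that schedule for the mean and for all higher moments of the response time. A variant that is tuned to the traffic does the same for every tail probability. Our third result is an exact identity, which extends the classical analysis of the preemptive last-come first-served (LCFS) queue to arbitrary fork-join queues.

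The motivation comes from datacenters, where jobs are split over many machines and have dependent and highly variable sizes; cf.\ \cite{HB}. Little is usually known about the joint distribution of the subtasks, so it matters that neither the policy nor the constants depend on it. In the model of \cite{SVZ}, the policy brings the delay down to the order $b_N$ at every stable load.

Most of the literature on fork-join queues concerns FCFS. Exact results for two servers are given in \cite{FH}, bounds and approximations in \cite{BMS,NT}, and results for heavy tails in \cite{RBB,SVZ}. The control of fixed fork-join networks in heavy traffic is studied in \cite{AMZ,OW}. The closest work that we know of is by Liang and Modiano \cite{LM}. They consider a switch, where each subtask needs two ports at the same time, and show that a batching policy attains the optimal order $\log N$ for independent light-tailed sizes. They leave heavy tails open. Their policy greedily selects the jobs that fit in a frame of one tuned length; ours makes a similar selection on all time scales at once.

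Our work also relates to scheduling theory, where the model is called the concurrent open shop. For worst-case input, even the offline optimum of the total response time is hard to approximate within a factor of order $\log N$ \cite{GKP}. Kulkarni and Li \cite{KL}, building on \cite{BP}, give an offline $O(\log(N\log P))$-approximation, with $P$ the ratio of the largest to the smallest positive service time. In the related problem where a job needs several of $N$ resources simultaneously, no online policy has a bounded worst-case ratio at any fixed speed advantage; cf.\ \cite{JLZ}. Comparing with a slightly slower optimum was proposed in \cite{KP}. Some concession of this kind is needed to be good for all distributions and criteria at once, already for $N=1$; cf.\ \cite{WZ} and Remark \ref{rem: slack}. We are not aware of an earlier guarantee for fork-join queues that is uniform in both $N$ and the service time distribution.

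Several of our tools are classical. Describing a schedule by its due dates goes back to \cite{Horn} and is the starting point of \cite{BP,KL}. A sliding-window filter \cite{BW} is a loss network with constant holding times, so it has a product-form distribution \cite{KellyLoss}. Our lower bound uses the sprinkling argument from percolation theory \cite{ACCFR}. The Burke property of the single LCFS queue can be found in \cite{KellyBook}.

The rest of the paper has the following structure. Section \ref{sec: model} contains the model, the results, and the ideas behind them, and Section \ref{sec: prel} contains four auxiliary lemmas. We prove Theorems \ref{thm: lower}--\ref{thm: tails} in Section \ref{sec: window} and Theorem \ref{thm: burke} in Section \ref{sec: burke}. Heavy-tailed services are treated in Section \ref{sec: heavy}, and two extensions of the model in Section \ref{sec: extensions}.

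\section{Model and main results}\label{sec: model}

Job $j\in\mathbb{Z}$ arrives at time $a_j$ and brings the service time $S_{i,j}\geq0$ to server $i\leq N$. We write $S_j=(S_{1,j},\ldots,S_{N,j})$, $S$ for a generic copy of this vector, and $\|s\|=\max_{i\leq N}s_i$. The servers work at unit speed and may interrupt a subtask and resume it later.

\begin{assumption}[Traffic]\label{ass: traffic}
The arrival times form a Poisson process with rate $\lambda$. The vectors $(S_j,j\in\mathbb{Z})$ are i.i.d., independent of the arrival times, and nonzero almost surely. Furthermore, $0<\lambda<\lambda_*:=1/\|\E[S]\|$.
\end{assumption}

Assumption \ref{ass: traffic} holds throughout, unless we say otherwise. The coordinates of $S$ may be dependent, differently distributed, or zero. We will vary $\lambda$ while keeping the distribution of $S$ fixed.

Let $X(t)=\sum_{j:0<a_j\leq t}S_j$. By time reversal, the steady-state FCFS waiting times $(W_i,i\leq N)$ are distributed as $(\sup_{t\geq0}(X_i(t)-t),i\leq N)$. The central quantity in this paper is
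\begin{align}\label{eq: H}
H_\lambda(x):=-\log\Prob\Big(\max_{i\leq N}W_i\leq x\Big)=-\log\Prob\big(\|X(t)\|\leq x+t\text{ for all }t\geq0\big),\qquad x\geq0.
\end{align}
Requiring that no job arrives in $(0,x]$ gives
\begin{align}\label{eq: void}
H_\lambda(0)\leq\lambda x+H_\lambda(x).
\end{align}
The right-hand side is finite for large $x$, so $H_\lambda$ is finite everywhere.

A \emph{schedule} is a sequence $(R_j,j\in\mathbb{Z})$ of finite nonnegative random variables such that $((a_{j+1}-a_j,S_j,R_j),j\in\mathbb{Z})$ is stationary and, almost surely,
\begin{align}\label{eq: feasible}
\Big\|\sum_{j:\,[a_j,a_j+R_j]\subseteq[u,v]}S_j\Big\|\leq v-u\qquad\text{for all }u\leq v.
\end{align}
The response times under any stationary way of operating the servers satisfy \eqref{eq: feasible}. This includes policies that are dynamic, randomized, or informed about future jobs. Conversely, if \eqref{eq: feasible} holds and each server works on the job with the earliest due date $a_j+R_j$, then all due dates are met; cf.\ Lemma \ref{lem: edf}. We call a schedule \emph{online} if $R_j$ is a function of the jobs up to $j$ and of independent randomness. We write $R$ for a typical $R_j$, and we pass freely between the job-stationary and the time-stationary versions; cf.\ \cite[Ch.\ 1]{BB}. By Campbell's formula, $\lambda\E[(R-x)^+]$ is the mean number of jobs in the system that are older than $x$.

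For $0<\epsilon\leq1$, we use the notation
\[
\gamma=1+\epsilon,\qquad\kappa=\log(1+1/\epsilon),\qquad C_\epsilon=48\kappa^2/\epsilon^2.
\]
We start with a bound that no schedule can beat.

\begin{theorem}\label{thm: lower}
Every schedule satisfies, for all $x\geq0$,
\begin{align}\label{eq: lower}
\lambda\E[(R-x)^+]\geq\frac{1}{\kappa}H_{\lambda/\gamma}(x).
\end{align}
\end{theorem}

We now describe our policy. A \emph{filter} with capacity $c$ and window $L$ observes the arriving jobs. It accepts job $j$ if
\[
\Big\|S_j+\sum_{l\text{ accepted}:\ a_j-L<a_l<a_j}S_l\Big\|\leq c,
\]
and rejects it otherwise. A filter only labels jobs; it does not remove them. It forgets its past at each interarrival time longer than $L$, so it is well defined on the whole time axis.

\begin{assumption}[Window policy]\label{ass: policy}
A number $\theta$ is drawn once, uniformly from $[1,\gamma]$ and independently of the jobs. For $k\in\mathbb{Z}$, filter $k$ has capacity $\gamma^k$ and window $\theta\gamma^{k+1}$. Every job is offered to every filter. Job $j$ receives the due date $a_j+D_j$, where
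\[
D_j=\sup\{\gamma^{k+1}:\text{filter }k\text{ rejects job }j\},
\]
and each server works on the job with the earliest due date.
\end{assumption}

The only parameter of this policy is $\epsilon$. If the system starts empty, then each job needs finitely many tests: the filters with capacity below $\|S_j\|$ reject it, and those with capacity above the total work so far accept it. Probabilities that involve $D$ include the average over $\theta$.

\begin{theorem}\label{thm: upper}
Let Assumption \ref{ass: policy} hold and let $\gamma^3\lambda<\lambda_*$. Then $(D_j,j\in\mathbb{Z})$ is an online schedule, and for all $x\geq0$,
\begin{align}\label{eq: upper}
\lambda\E\big[D\,\mathbf{1}(D>8x/\epsilon)\big]\leq\frac{3\kappa}{\epsilon^2}H_{\gamma^3\lambda}(x).
\end{align}
\end{theorem}

For $x=0$, Theorems \ref{thm: lower} and \ref{thm: upper} give the formula announced in the introduction:
\begin{align}\label{eq: sandwich}
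\frac1\kappa H_{\lambda/\gamma}(0)\leq\inf_{\text{schedules}}\lambda\E[R]\leq\lambda\E[D]\leq\frac{3\kappa}{\epsilon^2}H_{\gamma^3\lambda}(0).
\end{align}
Using all $x$, we obtain our main result. We write $Y\icx Z$ if $\E[(Y-x)^+]\leq\E[(Z-x)^+]$ for all $x$. Equivalently, $\E[\phi(Y)]\leq\E[\phi(Z)]$ for all nondecreasing convex $\phi$.

\begin{theorem}\label{thm: main}
Let Assumption \ref{ass: policy} hold and let $\gamma^4\lambda<\lambda_*$. For every schedule $(\tilde R_j,j\in\mathbb{Z})$ of the queue with arrival rate $\gamma^4\lambda$, the window policy at arrival rate $\lambda$ satisfies
\begin{align}\label{eq: main}
D\icx C_\epsilon\tilde R.
\end{align}
In particular, $\E[D^p]^{1/p}\leq C_\epsilon\E[\tilde R^p]^{1/p}$ for all $p\geq1$.
\end{theorem}

After a change of the time unit, multiplying the arrival rate by $\gamma^4$ is the same as dividing the speed of the servers by $\gamma^4$. If the policy may depend on the traffic, then we can also match each tail probability separately.

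\begin{theorem}\label{thm: tails}
Let $\gamma^4\lambda<\lambda_*$, and let $f(x)$ be the infimum of $\Prob(\tilde R>x)$ over all schedules at arrival rate $\gamma^4\lambda$. There is an online schedule at arrival rate $\lambda$ such that, for all $x>0$,
\[
\Prob\big(R>8x/\epsilon^2\big)\leq\frac{16\kappa}{\epsilon}f(x).
\]
\end{theorem}

If we allow knowledge of the future, then the relation between $H_\lambda$ and scheduling becomes an identity.

\begin{theorem}\label{thm: burke}
Let $x\geq0$. The function $\lambda\mapsto H_\lambda(x)$ is continuously differentiable on $(0,\lambda_*)$. There is a schedule with $R\geq x$ for which $\{(a_j+R_j,S_j)\}$ is a Poisson process with the same distribution as $\{(a_j,S_j)\}$, and
\begin{align}\label{eq: exact}
\E[R]=x-\frac{\partial}{\partial\lambda}\log\Prob\Big(\max_{i\leq N}W_i\leq x\Big).
\end{align}
\end{theorem}

For $N=1$ and $x=0$, this schedule is preemptive LCFS, and \eqref{eq: exact} is the familiar value $\E[S]/(1-\lambda\E[S])$. For two servers with independent standard exponential service times, the system is empty with probability $(1-\lambda)^{3/2}$ \cite{FH}, so that $\E[R]=3/(2(1-\lambda))$. Finally, we evaluate \eqref{eq: sandwich} for heavy-tailed services. Here, all quantities are taken at the same load.

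\begin{proposition}\label{prop: heavy}
Let $S_{i,j}=A_{i,j}B_j$, where $(A_{i,j})$ and $(B_j)$ are independent families of positive i.i.d.\ random variables whose distributions do not depend on $N$. Fix $\lambda$ and $\epsilon$ with $\gamma^3\lambda\E[AB]<1$, and consider the following two cases.
\begin{enumerate}
\item[(a)] $\log\Prob(A>x)\sim-qx^\alpha$ with $q,\alpha>0$, and $\E[B^p]<\infty$ for some $p>1$. Put $\ell_N=(\log N)^{\max(1,1/\alpha)}$.
\item[(b)] $B=1$, and the integrated tail distribution of $A$ is subexponential. Put $\ell_N=\E[\max_{i\leq N}A_{i,1}]$.
\end{enumerate}
In both cases, $H_\lambda(0)$, the infimum of $\E[R]$ over all schedules, and $\E[D]$ lie between two positive multiples of $\ell_N$ as $N\to\infty$.
\end{proposition}

Case (a) contains the service times of \cite{SVZ}, where $\alpha<1$ and $B$ is regularly varying with index $\beta>1$. There, the FCFS delay is $(\log N)^{\beta/(\alpha(\beta-1))+o(1)}$. The optimal delay is of order $(\log N)^{1/\alpha}$, so the dependence of the exponent on $\beta$ is entirely due to the order of service.

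FCFS can also be far from optimal when service times are bounded. Arrange $N=m^2$ servers in a square, let $\lambda=\rho m$ with $\rho<1$, and let each job bring one unit of work to every server in a row or column, chosen uniformly. Each of these $2m$ lines receives at most $t/2$ jobs in $(0,t]$ for all $t$ with probability $1-\rho$. Hence $H_\lambda(0)\leq-2m\log(1-\rho)$, and $\E[D]$ is bounded in $m$ if $\gamma^3\rho<1$. Under FCFS, a row job waits at least for the largest of $m$ independent workloads created by the column jobs, which tends to infinity.

\begin{remark}[Role of $\epsilon$]\label{rem: slack}
No schedule satisfies \eqref{eq: main} with a universal constant at equal arrival rates. To see this, take $N=1$, standard exponential service times, and $\lambda=1-\delta$ with $\delta\downarrow0$. A comparison with SRPT would give $\E[R]=o(1/\delta)$ by \cite{Bansal}, and a comparison with FCFS would give $\E[R^2]=O(1/\delta^2)$. The workload, which has mean $\lambda/\delta$, is at most the total size of the jobs present. By H\"older's inequality,
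\[
1/\delta\leq\E[SR]\leq\E[S^4]^{1/4}\E[R]^{1/2}\E[R^2]^{1/4}=o(1/\delta),
\]
which is impossible. We do not know whether a universal constant at equal rates exists for the mean alone. We also make no claim about the speed at which the filters reach their steady state.
\end{remark}

\subsection{Main ideas for the proofs}\label{subsec: ideas}

Suppose that a schedule has $Q$ jobs in the system at time $0$. Had these jobs never arrived, all servers could now be idle. If we delete a small fraction of all jobs at random, then we delete these $Q$ jobs with probability $e^{-\kappa Q}$, however they were chosen. Thus, a slightly less loaded system is empty with probability at least $e^{-\kappa\E[Q]}$. This is Theorem \ref{thm: lower} for $x=0$.

For the converse, we need to turn a probability into a policy. The state of a filter is a Poisson batch of jobs, conditioned to fit within the capacity. Therefore, its rejection probability is the derivative of $-\log\Prob(\text{the batch fits})$ with respect to the mean batch size. This derivative can be large at particular windows, but its average over $\theta$ is controlled by the function itself. Next, the event in \eqref{eq: H} requires a batch to fit on every time scale, and well-separated scales involve disjoint sets of jobs. So the sum of these logarithms over all scales is bounded by a multiple of $H$. At no point do we take a union bound over the servers, which is why $N$ does not appear.

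For Theorem \ref{thm: burke}, we treat the jobs from the last to the first, and give each job the earliest due date that is compatible with the due dates of all later jobs. We show that the resulting map from arrival times to due dates is invertible and piecewise a translation. Hence it preserves the Poisson process. Moreover, it sends the jobs that arrive after time $0$ to a Poisson process conditioned on an event of the form \eqref{eq: H}.

\subsection{Other choices for the arrivals and the jobs}\label{subsec: other}

In \cite{SVZ}, the arrivals form a renewal process. If the interarrival times have a finite variance, then this changes \eqref{eq: sandwich} by an additive term that does not depend on $N$ or $S$. In the next statement, $H$ still refers to Poisson arrivals.

\begin{proposition}\label{prop: renewal}
Let the interarrival times be positive, i.i.d., and independent of the service times, with mean $1/\lambda$ and variance $c^2/\lambda^2$. Let $\gamma^4\lambda<\lambda_*$. Every schedule satisfies the first inequality below, and some online schedule satisfies the second:
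\[
\frac1\kappa H_{\lambda/\gamma^2}(0)-\frac{2+c^2}{\epsilon}\leq\lambda\E[R]\leq\frac{3\kappa}{\epsilon^2}H_{\gamma^4\lambda}(0)+\frac{2+c^2}{\epsilon}.
\]
\end{proposition}

Jobs may also fork and join several times, as in MapReduce. Suppose that the jobs are i.i.d.\ and consist of $h$ stages. Each stage brings a vector of work and can start only when the previous stage is complete. Let $S_j$ be the sum of these $h$ vectors.

\begin{proposition}\label{prop: stages}
Let $\gamma^5\lambda<\lambda_*$. There is an online policy, depending only on $\epsilon$, that respects the order of the stages and whose response time satisfies $R\icx(1+1/\epsilon)^hC_\epsilon\tilde R$ for every schedule $(\tilde R_j,j\in\mathbb{Z})$ at arrival rate $\gamma^5\lambda$. This includes schedules that ignore the order of the stages.
\end{proposition}

\section{Preliminary results}\label{sec: prel}

The lemmas in this section are variants of known facts. We include proofs, since we need them for general service time vectors. The first lemma justifies our definition of a schedule. Its condition on the workload holds for stationary ergodic input with load below one; cf.\ \cite[Ch.\ 2]{BB}.

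\begin{lemma}[Earliest due date first; cf.\ \cite{Horn}]\label{lem: edf}
Consider one server and tasks with windows $[r_j,d_j]$. Suppose that the release times $r_j$ have no finite accumulation point, and that the workload is zero at arbitrarily negative times. If, for every interval, the tasks whose windows it contains have total size at most its length, then serving the earliest due date first completes each task within its window.
\end{lemma}
\begin{proof}
Suppose that a task with due date $v$ is unfinished at time $v$. Let $u\leq v$ be the last time just before which no work with due date at most $v$ was present. During $[u,v]$, the server works without interruption on tasks whose windows lie in $[u,v]$, and it does not finish them. This contradicts the assumption.
\end{proof}

\begin{lemma}[Thinning]\label{lem: thinning}
Let $\Pi$ be a Poisson process with intensity measure $\Lambda$, and let $\mathcal D$ be a measurable set of configurations that is closed under the removal of points. Let $U\subseteq\Pi$ be a random subset with $\Pi\setminus U\in\mathcal D$ almost surely. Then a Poisson process with intensity measure $\Lambda/\gamma$ belongs to $\mathcal D$ with probability at least $\exp(-\kappa\E[|U|])$.
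\end{lemma}
\begin{proof}
Given $(\Pi,U)$, delete each point independently with probability $1-1/\gamma=e^{-\kappa}$. The remaining points form a Poisson process with intensity measure $\Lambda/\gamma$, which belongs to $\mathcal D$ if all of $U$ is deleted. This has probability $\E[e^{-\kappa|U|}]$, and Jensen's inequality completes the proof.
\end{proof}

Let $Z_m$ be the sum of a Poisson number, with mean $m$, of independent copies of $S$, and define
\[
G(m,c)=-\log\Prob(\|Z_m\|\leq c).
\]
This function is smooth and nondecreasing in $m$, and $0\leq G(m,c)\leq m$.

\begin{lemma}[Erlang's formula; cf.\ \cite{KellyLoss}]\label{lem: erlang}
A filter with capacity $c$ and window $L$ rejects a typical job with probability $\partial_mG(m,c)$, evaluated at $m=\lambda L$.
\end{lemma}
\begin{proof}
We say that a set of jobs fits if the sum of its vectors has norm at most $c$. Let $\xi_t$ be the set of accepted jobs in $(t-L,t]$, with times measured from $t-L$. Let $\pi$ be the distribution of the arrival process on $(0,L]$, conditioned to fit. We first show that $\xi_L$ has distribution $\pi$ if $\xi_0$ has distribution $\pi$ and is independent of the later arrivals.

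Divide $(0,L]$ into $n$ equal cells, and update $\xi_0$ cell by cell from left to right. To update a cell, remove its points, and propose independent Poisson configurations in the cell until the whole configuration fits. As the first proposal, use the true arrivals in that cell. Each update resamples a cell from its conditional distribution under $\pi$, so the final configuration has distribution $\pi$. Now suppose that every cell with a true arrival contains only one, contains no point of $\xi_0$, and has an empty second proposal. This has probability $1-O(1/n)$. On this event, each arrival is tested against the same jobs as in the filter, so the final configuration equals $\xi_L$. Letting $n\to\infty$ proves the claim.

Thus $\xi_{rL}$ has distribution $\pi$ for all integers $r\geq0$. This process agrees with the stationary filter after the first interarrival time longer than $L$, so the stationary filter has distribution $\pi$ as well. Since Poisson arrivals see time averages, a typical job is rejected with probability
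\[
\frac{\Prob(\|Z_m\|\leq c)-\Prob(\|Z_m+S\|\leq c)}{\Prob(\|Z_m\|\leq c)},
\]
with $S$ independent of $Z_m$. Differentiating the Poisson probabilities shows that the numerator is $-\partial_m\Prob(\|Z_m\|\leq c)$.
\end{proof}

The last lemma is only needed for Proposition \ref{prop: heavy}.

\begin{lemma}[Weighted sums]\label{lem: weibull}
Let $A_1,A_2,\ldots$ be i.i.d.\ as in Proposition \ref{prop: heavy}(a), let $\alpha'=\min(\alpha,1)$, and let $\eta>0$. There are $c,C>0$ such that, for all integers $m\geq1$ and all finite sequences of weights $y_j\in[0,1]$ with $\sum_jy_j\leq m$,
\[
\Prob\Big(\sum_jy_jA_j>(\E[A]+\eta)m\Big)\leq C\exp(-cm^{\alpha'}).
\]
\end{lemma}
\begin{proof}
Let $z=\E[A]+\eta/2$. The probability that $A_1+\cdots+A_m>zm$ has a bound of the stated form. For $\alpha\geq1$, this is Chernoff's bound. For $\alpha<1$, its logarithm is asymptotic to $-q(\eta m/2)^\alpha$ by \cite[Thm.\ 2]{BKLP}. By the Cauchy--Schwarz inequality, $\E[((A_1+\cdots+A_m)/m-z)^+]$ then has such a bound too. The function $y\mapsto\E[(\sum_jy_jA_j/m-z)^+]$ is convex, and the extreme points of the set of weights are zero-one vectors with at most $m$ ones. So it obeys the same bound, and the lemma follows from Markov's inequality.
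\end{proof}

\section{Optimality of the window policy}\label{sec: window}

In this section, we prove Theorems \ref{thm: lower}--\ref{thm: tails}. We begin with the lower bound.

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $\Pi$ consist of the jobs that arrive before time $0$, and let $U$ consist of those among them with $a_j+R_j>x$. By Campbell's formula, $\E[|U|]=\lambda\E[(R-x)^+]$. Let $\mathcal D$ be the set of configurations in which, for every $t\geq0$, the work that arrives in $[-t,0)$ has norm at most $x+t$. Applying \eqref{eq: feasible} to the intervals $[-t,x]$ shows that $\Pi\setminus U\in\mathcal D$. At arrival rate $\lambda/\gamma$, the set $\mathcal D$ has probability $\exp(-H_{\lambda/\gamma}(x))$. Thus, Lemma \ref{lem: thinning} gives \eqref{eq: lower}.
\end{proof}

Let $p_k$ be the probability that filter $k$ rejects a typical job, and write $G_k=G(\lambda\gamma^{k+2},\gamma^k)$. By Lemma \ref{lem: erlang},
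\begin{align}\label{eq: pk}
p_k=\frac1\epsilon\int_1^\gamma(\partial_mG)(\lambda\theta\gamma^{k+1},\gamma^k)\,d\theta
=\frac{G(\lambda\gamma^{k+2},\gamma^k)-G(\lambda\gamma^{k+1},\gamma^k)}{\epsilon\lambda\gamma^{k+1}}
\leq\frac{G_k}{\epsilon\lambda\gamma^{k+1}}.
\end{align}
The next lemma relates the numbers $G_k$ to the maximum waiting time.

\begin{lemma}\label{lem: scales}
Let $\gamma^3\lambda<\lambda_*$ and $n=\lceil\kappa/\log\gamma\rceil$. For all $x\geq0$,
\[
\sum_{k:\,\gamma^{k-n}>x}G_k\leq nH_{\gamma^3\lambda}(x).
\]
\end{lemma}
\begin{proof}
We work at arrival rate $\gamma^3\lambda$. For each $k$ in the sum, let $I_k=(\gamma^{k-n}-x,\gamma^k-x]\subset(0,\infty)$. Because $\gamma^{-n}\leq e^{-\kappa}=1-1/\gamma$, this interval has length at least $\gamma^{k-1}$, so the mean number of arrivals in it is at least $\lambda\gamma^{k+2}$. Hence, the work that arrives in $I_k$ has norm at most $\gamma^k$ with probability at most $e^{-G_k}$. The event in \eqref{eq: H} implies that this happens for every $k$. The intervals $I_k$ with $k$ in one residue class modulo $n$ are disjoint, so the corresponding events are independent. Therefore, the sum of $G_k$ over each of the $n$ classes is at most $H_{\gamma^3\lambda}(x)$.
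\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Let $n$ be as in Lemma \ref{lem: scales}. Since $\kappa\geq\log\gamma\geq\epsilon\log2$, we have $n\leq2\kappa/\log\gamma\leq3\kappa/\epsilon$. Also, $\gamma^{n+1}\leq\gamma^2e^\kappa=\gamma^3/\epsilon\leq8/\epsilon$.

By \eqref{eq: pk} and Lemma \ref{lem: scales} with $x=0$, the sum $\sum_k\gamma^{k+1}p_k$ is finite. So, almost surely, every job is accepted by all sufficiently large filters. It is rejected by all sufficiently small ones, and thus $D_j=\gamma^{K_j+1}$, where $K_j$ is the largest filter that rejects job $j$.

To verify \eqref{eq: feasible}, let $u<v$ and choose $k$ with $\gamma^k\leq v-u<\gamma^{k+1}$. Every job with $[a_j,a_j+D_j]\subseteq[u,v]$ has $K_j<k$, so it is accepted by filter $k$. The window of this filter is longer than $v-u$. Hence, when the last of these jobs was accepted, all the others were counted in the test. Their total work therefore has norm at most $\gamma^k\leq v-u$.

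Finally, $D_j>8x/\epsilon$ implies that $\gamma^{K_j-n}>x$. By \eqref{eq: pk} and Lemma \ref{lem: scales},
\[
\lambda\E\big[D\,\mathbf 1(D>8x/\epsilon)\big]\leq\sum_{k:\,\gamma^{k-n}>x}\lambda\gamma^{k+1}p_k\leq\frac1\epsilon\sum_{k:\,\gamma^{k-n}>x}G_k\leq\frac{3\kappa}{\epsilon^2}H_{\gamma^3\lambda}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have $C_\epsilon\geq8/\epsilon$ and $\gamma^4\leq16$. Theorem \ref{thm: upper}, followed by Theorem \ref{thm: lower} at arrival rate $\gamma^4\lambda$, gives for $x\geq0$ that
\[
\E[(D-C_\epsilon x)^+]\leq\frac{3\kappa}{\lambda\epsilon^2}H_{\gamma^3\lambda}(x)\leq\frac{3\gamma^4\kappa^2}{\epsilon^2}\E[(\tilde R-x)^+]\leq\E[(C_\epsilon\tilde R-C_\epsilon x)^+].
\]
The case $x<0$ follows from the case $x=0$.
\end{proof}

For Theorem \ref{thm: tails}, we keep only those filters at which the optimal tail probability has halved.

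\begin{proof}[Proof of Theorem \ref{thm: tails}]
Put $f_k=f(\epsilon\gamma^{k-1})$. This sequence is nonincreasing. It tends to $1$ as $k\to-\infty$, since $\tilde R\geq\|S\|>0$, and to $0$ as $k\to\infty$, since FCFS is a schedule. Take any schedule at arrival rate $\gamma^4\lambda$, and consider the jobs that arrive in $[0,\gamma^{k-1}]$. Their mean number is $\lambda\gamma^{k+3}$. If we remove those with $\tilde R_j>\epsilon\gamma^{k-1}$, then by \eqref{eq: feasible} the remaining work has norm at most $\gamma^k$. Lemma \ref{lem: thinning}, after taking the infimum over all schedules, gives $G_k\leq\kappa\lambda\gamma^{k+3}f_k$. With \eqref{eq: pk}, we get
\begin{align}\label{eq: pk tail}
p_k\leq\frac{4\kappa}{\epsilon}f_k.
\end{align}
For $m\geq1$, let $k_m=\min\{k:f_k\leq2^{-m}\}$. By \eqref{eq: pk tail}, $\sum_mp_{k_m}<\infty$. So for each job $j$ there is almost surely a smallest $m$ such that all the filters $k_m,k_{m+1},\ldots$ accept it. With this $m$, we set $R_j=\gamma^{k_m+1}/\epsilon$.

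To verify \eqref{eq: feasible}, let $k$ be the largest of the numbers $k_m$ with $\gamma^{k+1}/\epsilon\leq v-u$. If there is none, then the sum in \eqref{eq: feasible} is empty. Otherwise, all jobs in this sum are accepted by filter $k$. We can cover $[u,v]$ by at most $(v-u)/\gamma^{k+1}+1$ half-open intervals of length $\gamma^{k+1}$, and in each of them the accepted work has norm at most $\gamma^k$. The total is at most $(v-u)/\gamma+\gamma^k\leq v-u$.

Now let $x>0$, and choose $k$ with $\epsilon\gamma^{k-2}<x\leq\epsilon\gamma^{k-1}$. Then $f_k\leq f(x)$ and $\gamma^{k+1}/\epsilon\leq8x/\epsilon^2$. If $f_k>1/2$, then the claimed bound exceeds $1$. For every $m\geq1$ with $f_k\leq2^{-m}$, we have $k_m\leq k$, and hence
\[
\Prob(R>8x/\epsilon^2)\leq\sum_{m'\geq m}p_{k_{m'}}\leq\frac{8\kappa}{\epsilon}2^{-m}.
\]
The infimum of $2^{-m}$ over these $m$ is at most $2f_k$, which completes the proof.
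\end{proof}

\section{A schedule with Poisson departures}\label{sec: burke}

In this section, we prove Theorem \ref{thm: burke}. We first construct the schedule for finitely many jobs, then extend it to the whole time axis, and finally compute its mean. Fix $x\geq0$, and for a finite set $J$ of jobs write
\[
w(J)=\max\Big(x,\Big\|\sum_{j\in J}S_j\Big\|\Big).
\]
Consider $n$ jobs with fixed service times and distinct arrival times $a=(a_1,\ldots,a_n)$, labeled in any order. We define their due dates $d=(d_1,\ldots,d_n)$, starting with the last arrival, by
\begin{align}\label{eq: rule}
d_j=\min\{u:\ a_j+w(J_j(v))\leq v\text{ for all }v\geq u\},\qquad J_j(v)=\{j\}\cup\{l:a_l>a_j,\ d_l\leq v\}.
\end{align}
The function $v\mapsto v-a_j-w(J_j(v))$ is right-continuous, has slope one, and has finitely many jumps, all downward. So the minimum exists, and the function vanishes there:
\begin{align}\label{eq: tight}
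d_j=a_j+w(J_j(d_j)).
\end{align}
In particular, $R_j:=d_j-a_j\geq x$. Furthermore, \eqref{eq: feasible} holds. Indeed, if $j$ is the earliest job with $[a_j,d_j]\subseteq[u,v]$, then the set of all such jobs is $J_j(v)$, and $w(J_j(v))\leq v-a_j\leq v-u$. We define
\[
\tau(a)=\max_j\big(a_j+w(\{l:a_l\geq a_j\})\big),\qquad\sigma(d)=\min_j\big(d_j-w(\{l:d_l\leq d_j\})\big).
\]

\begin{lemma}\label{lem: bijection}
We have $\max_jd_j=\tau(a)$ and $\min_ja_j=\sigma(d)$. Outside a null set, the map $a\mapsto d$ is a bijection of $\mathbb{R}^n$ that preserves Lebesgue measure.
\end{lemma}
\begin{proof}
Equation \eqref{eq: tight} gives $\max_jd_j\leq\tau(a)$, and taking $v=\max_jd_j$ in \eqref{eq: rule} gives the reverse inequality. For any $m$, the set $\{l:d_l\leq d_m\}$ equals $J_j(d_m)$, where $j$ is its earliest job. By \eqref{eq: rule}, the $m$-th term in $\sigma(d)$ is then at least $a_j$, so $\sigma(d)\geq\min_ja_j$. By \eqref{eq: tight}, the term of the earliest of all jobs equals its arrival time. Thus $\sigma(d)=\min_ja_j$, and the earliest job attains the minimum in $\sigma(d)$.

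Let $\Gamma$ be the countable additive group generated by the numbers $w(J)$. Call a vector generic if no difference of two of its coordinates lies in $\Gamma$. Almost every vector is generic, and by \eqref{eq: tight}, $a$ is generic if and only if $d$ is. We show by induction on $n$ that each generic $d$ has exactly one preimage. For $n=1$, the map is a translation.

For $n>1$, the minimum in $\sigma(d)$ is attained at a single index, say $1$. In any preimage, job $1$ must be the earliest job, $a_1$ must equal $\sigma(d)$, and $(a_2,\ldots,a_n)$ must be the unique preimage of $(d_2,\ldots,d_n)$. It remains to check that this candidate is mapped to $d$. Since $w$ is monotone,
\[
\min_{l\geq2}a_l=\sigma(d_2,\ldots,d_n)\geq\min_{m\geq2}\big(d_m-w(\{l:d_l\leq d_m\})\big)>a_1.
\]
So job $1$ is the earliest job, and the other jobs receive the due dates $d_2,\ldots,d_n$. For $v\geq d_1$, let $d_m$ be the largest coordinate of $d$ that is at most $v$. Then $J_1(v)=\{l:d_l\leq d_m\}$, and thus $v-w(J_1(v))\geq\sigma(d)=a_1$, with equality at $v=d_1$. For $v$ slightly below $d_1$, the set $J_1(v)$ is the same as at $d_1$, so the inequality fails. Hence \eqref{eq: rule} gives job $1$ the due date $d_1$.

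Finally, $d-a$ takes finitely many values by \eqref{eq: tight}. The bijection is therefore a translation on each of finitely many Borel sets, and it preserves Lebesgue measure.
\end{proof}

We call $t$ a \emph{clearing time} of a set of jobs if $a_j+w(\{l:a_j\leq a_l\leq t\})\leq t$ for all jobs with $a_j\leq t$.

\begin{lemma}\label{lem: clearing}
Let $t$ be a clearing time of a finite set of jobs. The jobs with $a_j\leq t$ have $d_j\leq t$, and their due dates do not change if we remove the jobs that arrive after $t$.
\end{lemma}
\begin{proof}
Let $a_j\leq t\leq v$. By \eqref{eq: feasible}, the work of the jobs with $a_l>t$ and $d_l\leq v$ has norm at most $v-t$. Hence
\[
a_j+w(J_j(v))\leq a_j+w(\{l:a_j\leq a_l\leq t\})+v-t\leq v,
\]
with or without the later jobs. So $d_j\leq t$, and $d_j$ is determined by the sets $J_j(v)$ with $v<t$. These contain no job that arrives after $t$. The lemma follows by induction, starting with the last arrival before $t$.
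\end{proof}

Let $\Pi=\{(a_j,S_j)\}$ be the arrival process on the whole time axis, and let $\Pi_+$ be its part in $(0,\infty)$. For $t\leq\infty$, let $\mathcal B_t$ be the set of configurations $\{(u_j,S_j)\}$ on $(0,\infty)$ such that $w(\{l:u_l\leq u_j\})\leq u_j$ whenever $u_j\leq t$. Thus, $\Pi_+\in\mathcal B_\infty$ means that no job arrives in $(0,x)$ and that $\|X(v)\|\leq v$ for all $v$. Writing $\varphi_t(\lambda)=\Prob(\Pi_+\in\mathcal B_t)$, we obtain
\begin{align}\label{eq: phi}
\varphi_\infty(\lambda)=\exp(-\lambda x-H_\lambda(x))>0.
\end{align}
Let $\mathcal C_t$ be the event that $t$ is a clearing time of $\Pi$. Reflecting time around $t$ shows that $\Prob(\mathcal C_t)=\varphi_\infty(\lambda)$. By ergodicity, $\Pi$ has arbitrarily large clearing times. We define $d_j$ by applying \eqref{eq: rule} to the jobs in $[a_j,t]$, for a clearing time $t\geq a_j$. By Lemma \ref{lem: clearing}, the result does not depend on $t$, and \eqref{eq: rule} and \eqref{eq: feasible} hold for the infinite configuration. Hence $R_j=d_j-a_j$ is a schedule. Note that $d_j$ depends only on job $j$ and the later jobs.

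\begin{lemma}\label{lem: conditioned}
The process $\Delta_+=\{(d_j,S_j):a_j>0\}$ is distributed as $\Pi_+$ conditioned on $\Pi_+\in\mathcal B_\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal A_t$ be the event that $t$ is a clearing time of $\Pi_+$. Given the number $n$ of arrivals in $(0,t]$ and their service times, the vector of arrival times is uniform on $(0,t]^n$. By Lemma \ref{lem: bijection}, the map $a\mapsto d$ sends $\{\min_ja_j>0,\ \tau(a)\leq t\}$ onto $\{\sigma(d)>0,\ \max_jd_j\leq t\}$ and preserves measure. Both sets lie in $(0,t]^n$, and up to null sets they describe $\mathcal A_t$ and $\mathcal B_t$. Let $F$ be a bounded function of the points in a fixed interval $(0,u]$. With Lemma \ref{lem: clearing}, we obtain for $t\geq u$ that
\begin{align}\label{eq: transfer}
\E[F(\Delta_+)\mathbf 1(\mathcal A_t)]=\E[F(\Pi_+)\mathbf 1(\Pi_+\in\mathcal B_t)].
\end{align}
In particular, $\Prob(\mathcal A_t)=\varphi_t(\lambda)\to\varphi_\infty(\lambda)$ as $t\to\infty$. Since $\mathcal C_t\subseteq\mathcal A_t$, it follows that $\Prob(\mathcal A_t\setminus\mathcal C_t)\to0$. The event $\mathcal C_t$ is a translate of $\mathcal C_0$, and the Poisson process is mixing under translations. So the left-hand side of \eqref{eq: transfer} converges to $\E[F(\Delta_+)]\varphi_\infty(\lambda)$. The right-hand side converges to $\E[F(\Pi_+)\mathbf 1(\Pi_+\in\mathcal B_\infty)]$.
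\end{proof}

To identify the mean response time, we need to differentiate $\varphi_\infty$. This takes some care, because the time horizon is infinite and we assume only a finite mean. With $S$ independent of $\Pi_+$, put
\[
g_t(\lambda,r)=\Prob\big(\Pi_+\in\mathcal B_t,\ \Pi_+\cup\{(r,S)\}\notin\mathcal B_t\big).
\]

\begin{lemma}\label{lem: derivative}
The function $\varphi_\infty$ is continuously differentiable on $(0,\lambda_*)$, and $-\varphi_\infty'(\lambda)=\int_0^\infty g_\infty(\lambda,r)\,dr$.
\end{lemma}
\begin{proof}
For $t<\infty$, the function $\varphi_t$ is smooth, and differentiating the Poisson probabilities gives $-\varphi_t'(\lambda)=\int_0^\infty g_t(\lambda,r)\,dr$. Fix $\lambda_0<\lambda_*$. It suffices to show that these integrals converge to $\int_0^\infty g_\infty(\lambda,r)\,dr$ uniformly in $\lambda\leq\lambda_0$. For $t\geq\max(r,x)$,
\[
|g_t(\lambda,r)-g_\infty(\lambda,r)|\leq\Prob(\|S+X(v)\|>v\text{ for some }v>t).
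\]
The right-hand side is nondecreasing in $\lambda$, and it tends to $0$ as $t\to\infty$ by the strong law of large numbers. So we only need a bound on $g_t(\lambda,r)$ that is integrable in $r$ and does not depend on $t$ or $\lambda$. For $r<x$, we use the bound $1$.

Let $r\geq x$, condition on $S=s$, and write $Y_i(v)=v-X_i(v)$ and $\rho_i=\lambda\E[S_{i,1}]$. On the event in $g_t$, there is an $i$ for which $\zeta_i=\inf\{v\geq r:Y_i(v)<s_i\}$ is finite and $Y_i\geq0$ on $[0,\zeta_i]$. Call this event $E_i$. By the strong Markov property, given $E_i$, the process $Y_i$ stays at or above $Y_i(\zeta_i)$ after $\zeta_i$ with probability $1-\rho_i$. It has slope one, has no upward jumps, and tends to infinity. Since $Y_i(\zeta_i)\leq s_i$, it spends at least one time unit in $[s_i,s_i+1]$ after $\zeta_i$. Therefore,
\begin{align*}
(1-\rho_i)\Prob(E_i)&\leq\int_r^\infty\Prob\Big(\inf_{u\leq v}Y_i(u)\geq0,\ Y_i(v)\in[s_i,s_i+1]\Big)dv\\
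&=\int_r^\infty\Prob\Big(Y_i(v)=\sup_{u\leq v}Y_i(u)\in[s_i,s_i+1]\Big)dv\leq\Prob(V_i\geq r),
\end{align*}
where $V_i$ is the first time that $Y_i$ reaches $s_i+1$. The equality follows by reversing time on $[0,v]$. The last inequality holds because $Y_i$ spends exactly one time unit at its running maximum within $[s_i,s_i+1]$, and it does so before $V_i$. Now, $V_i$ is stochastically increasing in $\lambda$ and has mean $(s_i+1)/(1-\rho_i)$. Evaluating the bound at $\lambda_0$, summing over $i$, and averaging over $s$ gives the required integrable function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: burke}]
The differentiability of $H_\lambda(x)$ follows from \eqref{eq: phi} and Lemma \ref{lem: derivative}. The process $\Delta=\{(d_j,S_j)\}$ is stationary, and it agrees with $\Delta_+$ beyond any positive clearing time of $\Pi$. By Lemma \ref{lem: conditioned} and mixing, the distribution of $\Delta_+$ on $(t,t+u]$, shifted back by $t$, converges to that of $\Pi$ on $(0,u]$ as $t\to\infty$. Hence $\Delta$ has the same distribution as $\Pi$.

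Consider a typical job, which arrives at time $0$ with vector $S$. The later jobs form an independent copy of $\Pi_+$. Since $\Delta_+\in\mathcal B_\infty$, the rule \eqref{eq: rule} says that $R\leq r$ if and only if $\Delta_+\cup\{(r,S)\}\in\mathcal B_\infty$. By Lemma \ref{lem: conditioned}, we get $\Prob(R>r)=g_\infty(\lambda,r)/\varphi_\infty(\lambda)$. Lemma \ref{lem: derivative} and \eqref{eq: phi} now give
\[
\E[R]=-\frac{\varphi_\infty'(\lambda)}{\varphi_\infty(\lambda)}=x+\frac{\partial}{\partial\lambda}H_\lambda(x).\qedhere
\]
\end{proof}

\section{Optimal response time with heavy-tailed services}\label{sec: heavy}

By \eqref{eq: sandwich}, it suffices to estimate the probability of an empty system. No policy has to be analyzed.

\begin{proof}[Proof of Proposition \ref{prop: heavy}]
We show that $H_\lambda(0)$ is of order $\ell_N$ for every fixed $\lambda<\lambda_*$. The other claims then follow from \eqref{eq: sandwich}. Let $E$ be the event that $\|X(t)\|\leq t$ for all $t$, so that $H_\lambda(0)=-\log\Prob(E)$. We only consider jobs with $a_j>0$.

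\emph{Lower bounds.} On $E$, no job has $a_j<\|S_j\|$. Hence $H_\lambda(0)\geq\lambda\E[B]\E[\max_{i\leq N}A_{i,1}]$. This settles case (b), and also case (a) for $\alpha\leq1$, since there $\max_{i\leq N}A_{i,1}/(\log N/q)^{1/\alpha}\to1$ in probability. For $\alpha>1$, choose $b_0>0$ with $\Prob(B\geq b_0)\geq1/2$, and put $z=\Prob(A>4/(\lambda b_0))>0$. Let $m=\lfloor c_0\log N\rfloor$, with $c_0>0$ so small that $z^m\geq N^{-1/2}$, and let $t=4m/\lambda$. The number of jobs in $(0,t]$ with $B_j\geq b_0$ is Poisson with mean at least $2m$, so it is less than $m$ with probability at most $e^{-m/4}$. Given $m$ such jobs, each server independently has $A_{i,j}>4/(\lambda b_0)$ for all of them with probability $z^m$, and in that case $X_i(t)>t$. Thus $\Prob(E)\leq e^{-m/4}+e^{-\sqrt N}$, as required.

\emph{Upper bound in case (a).} Choose $b>\lambda\E[B]$, $g>1$, and $\eta>0$ such that $g^2b(\E[A]+\eta)\leq1$. For a large constant $K$, define
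\[
E_1=\big\{a_j\geq\ell_N\max(K,B_j^p)\text{ for all }j\big\},\qquad E_2=\Big\{\sum_{j:\,a_j\leq t}B_j\leq bt\text{ for all }t\Big\}.
\]
We have $\Prob(E_1)=\exp(-\lambda\ell_N\E[\max(K,B^p)])$. Conditioning on $E_1$ only removes points of the Poisson process, so $\Prob(E_2\mid E_1)\geq\Prob(E_2)=1-\lambda\E[B]/b$. For $k\geq0$, put
\[
t_k=Kg^k\ell_N,\qquad z_k=(Kg^k)^{1/p},\qquad m_k=\lceil bt_k/z_k\rceil.
\]
If $K$ is large, then $m_kz_k\leq gbt_k$ for all $k$ and all $N\geq3$, and so $(\E[A]+\eta)m_kz_k\leq t_{k-1}$ for $k\geq1$. On $E_1\cap E_2$, the weights $B_j/z_k$ of the jobs in $(0,t_k]$ lie in $[0,1]$ and have sum at most $m_k$. Since $\ell_N^{\alpha'}=\log N$, Lemma \ref{lem: weibull} gives
\[
\Prob\big(X_i(t_k)>t_{k-1}\mid E_1\cap E_2\big)\leq C\exp\big(-cb^{\alpha'}(Kg^k)^{\alpha'(1-1/p)}\log N\big).
\]
For $K$ large enough, the sum of these bounds over $i\leq N$ and $k\geq1$ is at most $1/2$ for all $N\geq3$. If $E_1$ holds and none of these events occurs, then $X(t)=0$ for $t<t_0$, and $\|X(t)\|\leq t_{k-1}\leq t$ for $t\in[t_{k-1},t_k]$. Hence $\Prob(E)\geq\Prob(E_1\cap E_2)/2$, and $H_\lambda(0)=O(\ell_N)$.

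\emph{Upper bound in case (b).} The events $\{W_i\leq x\}$ are decreasing in the Poisson process, so they are positively correlated \cite[Thm.\ 20.4]{LP}. Thus $H_\lambda(x)\leq-N\log\Prob(W_1\leq x)$. With $\rho=\lambda\E[A]$, we have $\Prob(W_1\leq x)\geq1-\rho$, and subexponentiality gives $\Prob(W_1>x)\sim\lambda\E[(A-x)^+]/(1-\rho)$ as $x\to\infty$; cf.\ \cite[Ch.\ X.9]{Asmussen}. So there is a constant $C$ with $H_\lambda(x)\leq CN\E[(A-x)^+]$ for all $x\geq0$ and all $N$. Take $x=2\ell_N$, so that $\Prob(\max_{i\leq N}A_{i,1}\leq x)\geq1/2$. Considering the disjoint events on which exactly one $A_{i,1}$ exceeds $x$, we get $\ell_N\geq N\E[(A-x)^+]/2$. Now \eqref{eq: void} gives $H_\lambda(0)\leq2(\lambda+C)\ell_N$.
\end{proof}

\section{Renewal arrivals and jobs with several stages}\label{sec: extensions}

Finally, we prove the two results in Section \ref{subsec: other} by reducing them to the basic model.

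\begin{proof}[Proof of Proposition \ref{prop: renewal}]
We use the following observation. Suppose that $(R_j)$ satisfies \eqref{eq: feasible} for the arrival times $(a_j)$, and that $r_j-r_{j-1}\geq a_j-a_{j-1}$ for all $j$. Then $(R_j)$ also satisfies \eqref{eq: feasible} for the arrival times $(r_j)$. Indeed, if $l$ is the first job with $[r_l,r_l+R_l]\subseteq[u,v]$, then every such job $j$ has $[a_j,a_j+R_j]\subseteq[a_l,a_l+v-u]$. Condition \eqref{eq: feasible} is also preserved if jobs arrive earlier and keep their due dates.

For the upper bound, pass the jobs through a virtual FCFS single-server queue with independent exponential service times of rate $\gamma\lambda$, and let $r_j$ be the departure times. Compute $D_j$ by the window policy as if these virtual service times were the interarrival times. By the observation, $R_j=r_j-a_j+D_j$ is an online schedule. Theorem \ref{thm: upper} at arrival rate $\gamma\lambda$ gives $\lambda\E[D]\leq3\kappa\epsilon^{-2}H_{\gamma^4\lambda}(0)$. By Kingman's bound \cite{Kingman}, the mean waiting time in a single-server queue is at most the sum of the interarrival and service variances, divided by twice the difference of the means. So
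\[
\lambda\E[r_j-a_j]\leq\frac{c^2+\gamma^{-2}}{2(1-1/\gamma)}+\frac1\gamma\leq\frac{2+c^2}{\epsilon}.
\]

For the lower bound, take any schedule $(R_j)$. Let the same jobs arrive at the times $a_j'$ of an independent Poisson process with rate $\lambda/\gamma$. Pass them through a virtual FCFS queue with service times $a_j-a_{j-1}$, and let $r_j$ be the departure times. By the observation, $R_j'=r_j-a_j'+R_j$ is a schedule for the Poisson arrivals. Thus $\lambda\E[R']\geq H_{\lambda/\gamma^2}(0)/\kappa$ by Theorem \ref{thm: lower}. The Pollaczek--Khinchine formula gives $\lambda\E[r_j-a_j']=1+(1+c^2)/(2\epsilon)\leq(2+c^2)/\epsilon$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: stages}]
Compute $D_j$ by the window policy applied to the vectors $\gamma S_j$. Dividing all times and sizes by $\gamma$ shows that $D/\gamma$ is distributed as under the window policy for the vectors $S_j$ at arrival rate $\gamma\lambda$. By Theorems \ref{thm: upper} and \ref{thm: main}, the sequence $(D_j)$ satisfies \eqref{eq: feasible} with right-hand side $(v-u)/\gamma$, and $D\icx\gamma C_\epsilon\tilde R$.

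Put $e_0=0$ and $e_l=(1+1/\epsilon)^{l-1}$ for $l\geq1$. We release stage $l$ of job $j$ at time $a_j+e_{l-1}D_j$ and give it the due date $a_j+e_lD_j$. Suppose that this window lies in $[u,v]$. Since $e_{l-1}\leq\epsilon(e_l-e_{l-1})$, we have $[a_j,a_j+D_j]\subseteq[u-\epsilon(v-u),v]$, which is an interval of length $\gamma(v-u)$. So the total work of all jobs that have a stage window in $[u,v]$ has norm at most $v-u$. By Lemma \ref{lem: edf}, each stage is complete by its due date, which is the release time of the next stage. Thus $R_j\leq e_hD_j$, and the claim follows because $\gamma\leq1+1/\epsilon$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACCFR} M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich, and L. Russo. On a sharp transition from area law to perimeter law in a system of random surfaces. \emph{Communications in Mathematical Physics}, 92, 1983.
\bibitem{Asmussen} S. Asmussen. \emph{Applied Probability and Queues}. Springer, second edition, 2003.
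\bibitem{AMZ} R. Atar, A. Mandelbaum, and A. Zviran. Control of fork-join networks in heavy traffic. In \emph{50th Annual Allerton Conference}, 2012.
\bibitem{BB} F. Baccelli and P. Br\'emaud. \emph{Elements of Queueing Theory}. Springer, second edition, 2003.
\bibitem{BMS} F. Baccelli, A. M. Makowski, and A. Shwartz. The fork-join queue and related systems with synchronization constraints: stochastic ordering and computable bounds. \emph{Advances in Applied Probability}, 21, 1989.
\bibitem{Bansal} N. Bansal. On the average sojourn time under M/M/1/SRPT. \emph{Operations Research Letters}, 33, 2005.
\bibitem{BP} N. Bansal and K. Pruhs. The geometry of scheduling. \emph{SIAM Journal on Computing}, 43, 2014.
\bibitem{BW} A. W. Berger and W. Whitt. A comparison of the sliding window and the leaky bucket. \emph{Queueing Systems}, 20, 1995.
\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux, and P. Petit. Large deviations at the transition for sums of Weibull-like random variables. In \emph{S\'eminaire de Probabilit\'es LI}. Springer, 2022.
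\bibitem{FH} L. Flatto and S. Hahn. Two parallel queues created by arrivals with two demands I. \emph{SIAM Journal on Applied Mathematics}, 44, 1984.
\bibitem{GKP} N. Garg, A. Kumar, and V. Pandit. Order scheduling models: hardness and algorithms. In \emph{FSTTCS}, 2007.
\bibitem{HB} M. Harchol-Balter. Open problems in queueing theory inspired by datacenter computing. \emph{Queueing Systems}, 97, 2021.
\bibitem{Horn} W. A. Horn. Some simple scheduling algorithms. \emph{Naval Research Logistics Quarterly}, 21, 1974.
\bibitem{JLZ} S. J\"ager, A. Lindermayr, and B. Zondervan. Nonclairvoyant polytope scheduling via monotone prices. arXiv:2612.44681.
\bibitem{KP} B. Kalyanasundaram and K. Pruhs. Speed is as powerful as clairvoyance. \emph{Journal of the ACM}, 47, 2000.
\bibitem{KellyBook} F. P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{KellyLoss} F. P. Kelly. Loss networks. \emph{Annals of Applied Probability}, 1, 1991.
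\bibitem{Kingman} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika}, 49, 1962.
\bibitem{KL} J. Kulkarni and S. Li. Flow-time optimization for concurrent open-shop and precedence constrained scheduling models. arXiv:1807.02553, 2018.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LM} Q. Liang and E. Modiano. Coflow scheduling in input-queued switches: optimal delay scaling and algorithms. arXiv:1701.02419, 2017.
\bibitem{NT} R. Nelson and A. N. Tantawi. Approximate analysis of fork/join synchronization in parallel queues. \emph{IEEE Transactions on Computers}, 37, 1988.
\bibitem{OW} E. \"Ozkan and A. R. Ward. On the control of fork-join networks. \emph{Mathematics of Operations Research}, 44, 2019.
\bibitem{RBB} Y. Raaijmakers, S. Borst, and O. Boxma. Fork-join and redundancy systems with heavy-tailed job sizes. arXiv:2105.13738, 2021.
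\bibitem{SVZ} D. Schol, M. Vlasiou, and B. Zwart. Maximum waiting time in heavy-tailed fork-join queues. arXiv:2211.02313, 2022.
\bibitem{Schrage} L. Schrage. A proof of the optimality of the shortest remaining processing time discipline. \emph{Operations Research}, 16, 1968.
\bibitem{WZ} A. Wierman and B. Zwart. Is tail-optimal scheduling possible? \emph{Operations Research}, 60, 2012.
\end{thebibliography}
\end{document}
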